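# The general formula for compound channel capacity: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loyka and Charalambous state an information-spectrum formula for the capacity of an arbitrary compound channel whose state is known to the receiver. We show that their theorem is false for the deterministic codes they use: there is a binary channel with formula value one bit and capacity zero. We then give a one-page, self-contained proof of the corrected theorem. With shared randomness, the formula holds for every state set. With deterministic codes, it holds for doubly exponentially many states under average error, and for boundedly many states under maximal error. Both size thresholds are sharp.

## 1. Setting and results

Logarithms are to base 2. For each blocklength $n$ and each state $s$ in an arbitrary set $\mathcal S$, let $W_s=W_{n,s}$ be a channel from $\mathcal X_n$ to $\mathcal Y_n$. As in [1], no relation between different blocklengths is assumed. We usually suppress $n$.

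An input law $P$ gives an output law $Q_s$ and an information density $i_s(x;y)=\log\bigl(W_s(y|x)/Q_s(y)\bigr)$. For $a>0$ and $X\sim P$, put

$$
B_s(x)=\{y: i_s(x;y)>\log a\},\qquad
\delta(P,a)=\sup_s \mathbb E\,W_s\bigl(B_s(X)^c\mid X\bigr).
$$

Thus $\delta(P,a)=\sup_s\Pr\{i_s(X;Y)\le\log a\}$. The supremum over inputs of the compound inf-information rate of [1] is

$$
F=\sup\{R:\ \delta(P_n,2^{nR})\to0\text{ for some sequence of input laws }P_n\}.
$$

The alphabets may be discrete or standard Borel. In the latter case, the ratio defining $i_s$ is a jointly measurable Radon–Nikodym derivative, equal to $+\infty$ on the singular part. We need only two immediate consequences of the definition of $B_s$. For every $x$ and every measurable $D$,

$$
Q_s(B_s(x))\le 1/a,\qquad W_s\bigl(D\setminus B_s(x)\mid x\bigr)\le a\,Q_s(D).\tag{1}
$$

A *deterministic code* consists of words $x_1,\dots,x_M$, not necessarily distinct, and disjoint decoding sets $D_{s,1},\dots,D_{s,M}$ for each state. The words do not depend on the state. Write $e_{s,m}=W_s(D_{s,m}^c\mid x_m)$. The *average error* is $\sup_s\frac1M\sum_m e_{s,m}$, and the *maximal error* is $\sup_s\max_m e_{s,m}$. A rate $R$ is achievable if some sequence of codes has $\liminf\frac1n\log M_n\ge R$ and error tending to zero. The resulting capacities are $C_{\rm avg}\ge C_{\max}$.

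In a code with *shared randomness*, both ends use the same randomly drawn code. It is independent of the message, and its law does not depend on $s$. The errors are defined with $\mathbb E\,e_{s,m}$ in place of $e_{s,m}$.

The main theorem of Loyka and Charalambous [1, Theorem 1] asserts that $C_{\max}=C_{\rm avg}=F$ for every compound channel. **This statement is false, so no proof of it at full strength is possible.**

**Theorem 1.** *There is a compound channel with binary alphabets and countably many states for which $F=1$ and $C_{\max}=C_{\rm avg}=0$. Every sequence of deterministic codes with $M_n\to\infty$ has average error tending to $1$ on this channel.*

To state the correction, call $T\subseteq\mathcal S$ an *$\eta$-net* at blocklength $n$ if every $s\in\mathcal S$ has some $t\in T$ with

$$
|W_s(D|x)-W_t(D|x)|\le\eta\quad\text{for all }x,D.
$$

Let $N_n(\eta)$ be the least size of such a net. It is at most the number of distinct channels at blocklength $n$. Put

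$$
\rho=\sup_{\eta>0}\ \limsup_{n\to\infty}\frac1n\log\log\bigl(2N_n(\eta)\bigr).
$$

**Theorem 2.** *For every compound channel, $C_{\max}\le C_{\rm avg}\le F$. Moreover:*

- **(a)** *With shared randomness, the capacity equals $F$ under either error criterion. No assumption on $\mathcal S$ is needed.*
- **(b)** *If $\rho<F$, then $C_{\rm avg}=F$.*
- **(c)** *If $\limsup_n N_n(\eta)<\infty$ for every $\eta>0$, then $C_{\max}=F$.*

Since the case $F=0$ is trivial, (b) gives $C_{\rm avg}=F$ whenever $\rho=0$. This includes all compound memoryless and arbitrarily varying channels over finite alphabets. Indeed, approximating each letter's channel to within $\eta/n$ gives $\log N_n(\eta)=O(n\log n)$.

Section 4 shows that the hypotheses are sharp. Private randomness does not suffice in (a). The condition in (b) cannot be relaxed to $\rho\le F$. The constant bound in (c) cannot be replaced by any bound tending to infinity.

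### Previous work and what is new

The single-state formula is due to Verdú and Han [2]. Han [3, Theorem 3.3.5] obtained the formula for finite state sets by way of mixed channels. Stambler [4] determined the average-error capacity of the discrete arbitrarily varying channel with an informed receiver. In work on universal decoding, Elkayam and Feder [5] derandomize over general families of $2^{o(n)}$ channels using Markov's inequality.

For arbitrary state sets, the only argument I know is that of [1]. Its conclusion is still quoted, for example in [6], and I know of no published correction.

The new results are Theorem 1, the sharp thresholds in Theorem 2, and two complements (Propositions 3 and 4). The tools are classical:

- Threshold decoding is due to Feinstein [7] and Shannon [8]. The direct half of (a) is essentially Shannon's bound applied state by state.
- The converse is the Verdú–Han argument [2].
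- Drawing codewords sequentially and decoding to the first one that passes the threshold appears in Polyanskiy, Poor and Verdú [9].
- The product estimate in (b) is the exponential-moment device used for arbitrarily varying channels by Ahlswede [10] and by Csiszár and Narayan [11].

The simplification is that one conditional expectation, (4) below, gives all three direct statements. The proof needs no maximal code, stopping rule, mixed channel or method of types, and it invokes no coding lemma.

## 2. Proof of Theorem 2

### Converse

Take a code, possibly with shared randomness, of average error $\varepsilon$. Let $P$ be the law of the transmitted word, averaged over a uniform message and the shared randomness. Define $Q_s$ and $B_s$ from this $P$. For every realization of the code, (1) gives

$$
W_s\bigl(B_s(x_m)^c\mid x_m\bigr)\le e_{s,m}+a\,Q_s(D_{s,m}).\tag{2}
$$

Average over $m$ and over the code. The decoding sets are disjoint, so

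$$
\delta(P,a)\le\varepsilon+a/M.
$$

If $R$ is achievable and $R'<R$, the right side tends to zero for $a=2^{nR'}$. Hence $F\ge R$.

### Achievability

Rate zero is trivial, so let $0<R<F$. Choose $R'>R$ and input laws $P_n$ with $\delta(P_n,2^{nR'})\to0$. Set

$$
M=\lceil2^{nR}\rceil,\qquad a=2^{nR'},\qquad \lambda=\delta(P_n,a)+M/a .
$$

Then $\lambda\to0$.

Draw $X_1,\dots,X_M$ independently from $P_n$. In state $s$, decode $y$ to the **first** $m$ with $y\in B_s(X_m)$. Then $e_{s,m}\in[0,1]$ depends only on $X_1,\dots,X_m$, and

$$
e_{s,m}\le W_s\bigl(B_s(X_m)^c\mid X_m\bigr)+\sum_{j<m}W_s\bigl(B_s(X_j)\mid X_m\bigr).\tag{3}
$$

Averaging over $X_m$ turns the $j$th summand into $Q_s(B_s(X_j))$, which is at most $1/a$ by (1). So, whatever the earlier words are,

$$
\boxed{\ \mathbb E\,[\,e_{s,m}\mid X_1,\dots,X_{m-1}\,]\le\lambda\quad\text{for all }s,m.\ }\tag{4}
$$

**(a)** By (4), $\mathbb E\,e_{s,m}\le\lambda$ for all $s$ and $m$. So $R$ is achievable with shared randomness, even under maximal error.

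For (b) and (c), fix $\eta>0$ and an $\eta$-net $T$ of size $N=N_n(\eta)$, which is finite for large $n$. It suffices to make the error over $T$ tend to zero. The receiver can then use, in state $s$, the decoder of a nearby $t\in T$. This adds at most $\eta$ to each error probability. The optimal error at rate $R$ therefore has limit superior at most $\eta$ for every $\eta>0$, and so tends to zero.

**(b)** We may assume $R>\rho$, so that $(\log N)/M\to0$. Apply (4) for $m=M,M-1,\dots,1$ in turn to get

$$
\mathbb E\sum_{s\in T}\prod_{m=1}^M(1+e_{s,m})\le N(1+\lambda)^M .
$$

Fix a codebook for which the sum is at most the right side. Since $u\le\log(1+u)$ for $u\in[0,1]$, every $s\in T$ satisfies

$$
\frac1M\sum_m e_{s,m}\le\log(1+\lambda)+\frac{\log N}{M}\longrightarrow0 .
$$

**(c)** By (4), we can choose $x_1,x_2,\dots,x_M$ one at a time so that $\sum_{s\in T}e_{s,m}\le N\lambda$ for each $m$. Since $N$ is bounded, $N\lambda\to0$. ∎

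## 3. Proof of Theorem 1

**The channel.** Let $\mathcal G_n$ be the set of maps $f:\{0,1\}^n\to\{0,1\}^n$ under which every point has at most $n$ preimages. Let $\mathcal S$ be the disjoint union of the finite sets $\mathcal G_1,\mathcal G_2,\dots$. The state $f\in\mathcal G_k$ outputs $f(x)$ at blocklength $k$, and outputs $x$ at every other blocklength. The channels available at blocklength $n$ are thus exactly the maps in $\mathcal G_n$.

**The formula gives 1.** For a deterministic channel, $i_s(X;Y)=-\log Q_s(Y)$ almost surely. Under the uniform input, $Q_s(y)\le n2^{-n}$ for all $s$ and $y$. Hence $i_s(X;Y)\ge n-\log n$ in every state, and $F\ge1$. For any input, $\Pr\{Q_s(Y)<2^{-nR}\}\le2^{n(1-R)}$, so $F\le1$.

**The capacity is 0.** Take any deterministic code with $M$ messages. Split its distinct words into at most $\lceil M/n\rceil$ groups, each of size at most $n$. Let $f$ send each group to one of its members and fix every word outside the code. Then $f\in\mathcal G_n$.

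In state $f$, at most $\lceil M/n\rceil$ outputs can occur. Even a decoder that knows $f$ assigns each output to at most one message. The average success probability is therefore at most

$$
\frac{\lceil M/n\rceil}{M}\le\frac1n+\frac1M .\qquad∎
$$

The bad state depends on the codebook, as the supremum over $s$ in the error criterion of [1] allows. It does not depend on the transmitted message, so it is independent of the channel input.

The same proof works if the states are all sequences $(f_n)$ with $f_n\in\mathcal G_n$. In that version, a single state defeats a given code sequence at all blocklengths simultaneously.

### The gap in the published proof

The compound Feinstein lemma [1, Lemma 3] is proved by adding codewords until no more can be added. Let $D_s$ be the union of the decoding sets at that point. The stopping condition says:

> for every $x$ there is a state $s$ with $W_s(B_s(x)\setminus D_s\mid x)<1-\lambda_n$.

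The first sentence of the proof of [1, Lemma 6] infers that a single state $s_0$ satisfies this inequality for every $x$. That exchange of quantifiers is invalid. Lemma 3 of [1] implies $C_{\max}\ge F$, so by Theorem 1 the lemma itself is false.

### No other first-order spectrum formula can work

**Proposition 3.** *For the channel of Theorem 1, every input law $P$, every state $s$ and every $\gamma>0$,*

$$
\Pr\Bigl\{\Bigl|\tfrac1n i_s(X;Y)-\tfrac1n\log\tfrac1{P(X)}\Bigr|>\gamma\Bigr\}\le n2^{-n\gamma}.
$$

*Proof.* Since $Q_s(Y)\ge P(X)$, the event is $\{P(X)<2^{-n\gamma}Q_s(Y)\}$. Each $y$ has at most $n$ preimages, so its probability is at most $\sum_y n2^{-n\gamma}Q_s(y)=n2^{-n\gamma}$. ∎

The quantity $\log(1/P(X))$ is the information density of the noiseless binary channel. So our channel, of capacity 0, and the noiseless channel, of capacity 1, have the same normalized information densities up to a term that vanishes in probability, uniformly over inputs and states. No formula in these densities that ignores such terms can give the deterministic capacity of every compound channel.

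Proposition 3 also shows that our channel is *uniform* in the sense of [1, Definition 3]. It therefore refutes the sup–inf equality in [1, Theorem 2]. Because the error tends to 1, it also refutes the $\varepsilon$-capacity formula [1, Theorem 6] for every $\varepsilon<1$.

## 4. Sharpness of Theorem 2

### Part (a): private randomness does not suffice

We use the symmetrization idea of Blackwell, Breiman and Thomasian [12], taking the *law* of the interference as the state. A state is any sequence $(\mu_n)$ of laws on $\{0,1\}^n$. The input $X$ is binary, and the output is the integer sum $Y=X+Z\in\{0,1,2\}^n$, where $Z\sim\mu_n$ is independent of $X$.

Let $X$ be uniform, and let $w(y)$ count the coordinates of $y$ equal to 1. In every state, $w(Y)$ is binomial with parameters $(n,\frac12)$. At most $2^{w(y)}$ inputs are compatible with $y$. A pair $(x,y)$ with $i_s(x;y)\le nR$ has probability at most $2^{-n}2^{nR}Q_s(y)$. Hence

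$$
\Pr\{i_s(X;Y)\le nR\}\le\Pr\{w(Y)>nt\}+2^{n(t+R-1)} .
$$

For $R<\frac12$, choose $\frac12<t<1-R$. Both terms tend to zero uniformly in $s$, so $F\ge\frac12$.

Now take any encoder with $M\ge2$ messages, possibly using private randomness. Let $\mu_n$ be the law of its output on a uniform message $m$. We may then regard $Z$ as the encoding of an independent uniform message $m'$. By symmetry, $\Pr\{\hat m=m\}=\Pr\{\hat m=m'\}$ for any decoder output $\hat m$. These two probabilities sum to at most $1+1/M$. The average error is therefore at least $\frac14$, and the capacity is zero.

### Part (b): the inequality must be strict

The channel of Theorem 1 has $N_n(\eta)\le|\mathcal G_n|\le2^{n2^n}$. Thus $\rho\le1=F$, yet $C_{\rm avg}=0$.

### Part (c): arbitrarily slow growth breaks the formula

Given positive integers $k_n\to\infty$, put $\ell_n=\lfloor\min(\log k_n,\sqrt n)\rfloor$. A state is an infinite binary sequence. If the first $\ell_n$ input bits agree with those of the state, the channel sets all the remaining bits to zero. Otherwise it outputs its input. There are at most $2^{\ell_n}\le k_n$ distinct channels at blocklength $n$.

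Under the uniform input, $i_s(X;Y)=n$ with probability at least $1-2^{-\ell_n}$, so $F\ge1$. A code of positive rate eventually has $M>2^{\ell_n}$. Two of its messages then have words with the same first $\ell_n$ bits, and some state gives them the same output. The maximal error is at least $\frac12$, so $C_{\max}=0$.

### A memoryless example

The maximal-error claim also fails for arbitrarily varying channels, an application singled out in [1]. Let $x_k,s_k\in\{0,1,2\}$ and $y_k=\mathbf 1[x_k=s_k]$.

Under the uniform input, the outputs are i.i.d. Bernoulli$(\frac13)$ for every state sequence. Hence $F\ge h(\frac13)>0$, where $h$ is the binary entropy. Given any two codewords $x,x'$, choose $s_k\notin\{x_k,x'_k\}$ for each $k$. Both words then produce the all-zero output, so $C_{\max}=0$. This is the classical confusability obstruction of Kiefer and Wolfowitz [13].

## 5. The correct maximal-error formula for subexponential families

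Although $F$ can fail for maximal error once the number of states grows, the same two inequalities give a replacement. One moves the maximum over states inside the expectation.

Suppose there are $K_n<\infty$ distinct channels at blocklength $n$, and keep one state for each. Define

$$
\delta^*(P,a)=\mathbb E\max_s W_s\bigl(B_s(X)^c\mid X\bigr),
$$

and define $F^*$ like $F$, with $\delta^*$ in place of $\delta$.

**Proposition 4.** *If $K_n=2^{o(n)}$, then $C_{\max}=F^*$.*

*Proof.* Take a deterministic code of maximal error $\varepsilon$, and let $P$ be the law of its word for a uniform message. By (2),

$$
\max_sW_s\bigl(B_s(x_m)^c\mid x_m\bigr)\le\varepsilon+a\sum_sQ_s(D_{s,m}).
$$

Averaging over $m$ gives $\delta^*(P,a)\le\varepsilon+K_na/M$.

In the other direction, take any $P$ and the decoder of Section 2. By (3) and (1), for every choice of the earlier words,

$$
\mathbb E\bigl[\max_s e_{s,m}\mid X_1,\dots,X_{m-1}\bigr]\le\delta^*(P,a)+K_nM/a .
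$$

Choosing the words one at a time gives a code whose maximal error is at most the right side.

Now choose $a$ and $M$ as in the two halves of Section 2, with $\delta^*$ and $F^*$ in place of $\delta$ and $F$. The relevant ratio, $a/M$ in the converse and $M/a$ in the direct part, is exponentially small. It absorbs the factor $K_n=2^{o(n)}$, giving $C_{\max}\le F^*$ and $C_{\max}\ge F^*$. ∎
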